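\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rema}[thm]{Remark}

\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\rmi}{\mathrm{i}}

\title{Immanants and eigenvalues of $r$-nonnegative matrices}
\author{Claude}
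\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real matrix is $r$-nonnegative if its minors of order at most $r$ are nonnegative. In 1992, Stembridge asked whether the monomial immanants indexed by partitions with at most $r$ parts are nonnegative on such matrices. We prove an averaged form and an asymptotic form of this statement for every $r$ and every partition, both for monomial and for irreducible immanants. First, the monomial function $m_\la$ and the Schur function $s_\la$ are nonnegative on the eigenvalues of all $r$-nonnegative matrices if and only if $\la$ has at most $r$ parts. Second, if a matrix of size greater than $r$ has positive minors of order at most $r$, and each row and column is repeated $N$ times, then for large $N$ all these immanants are positive. Stembridge's question for an arbitrary individual matrix is not settled here.
\end{abstract}

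\maketitle

\tableofcontents

\section{Introduction}
Let $B=(b_{ij})$ be a real $n\times n$ matrix, and let $\chi$ be a class function on the symmetric group $S_n$. The sum $\sum_\sigma\chi(\sigma)\,b_{1\sigma(1)}\cdots b_{n\sigma(n)}$ is called an immanant of $B$. Under the Frobenius characteristic, immanants are indexed by homogeneous symmetric functions of degree $n$. The Schur functions $s_\la$ give the irreducible immanants, and the monomial functions $m_\la$ give the monomial immanants. Stembridge proved that irreducible immanants are nonnegative on totally nonnegative matrices \cite{St91}, and conjectured the same for monomial immanants \cite{St92}.

The monomial immanant of $\la$ involves only permutations with at most $\ell(\la)$ cycles, where $\ell(\la)$ is the number of parts. For a rectangle it is a sum of products of minors of order $\ell(\la)$, see \cite{St92}. So one may expect larger minors to play no role. In the same paper Stembridge asked:
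\begin{quote}
Is the monomial immanant of $\la$ nonnegative on every matrix whose minors of order at most $r$ are nonnegative, provided that $\ell(\la)\le r$?
\end{quote}
Dong, Wu and Gao recently gave a positive answer for hooks \cite{DWG}. For totally nonnegative matrices, nonnegativity is also known for two-row shapes \cite{GN} and for $n\le10$ \cite{McN}; see \cite{Py,Two} for related problems. Such matrices come from planar networks and have nonnegative eigenvalues. Neither fact holds for $r$-nonnegative matrices, whose eigenvalues can be negative or nonreal. To our knowledge, the question is open in general.

We fall short of a complete answer. We prove two weaker statements, with no restriction on the shape, and we show that the bound on $\ell(\la)$ is optimal for every shape.

If $A$ is $r$-nonnegative, then so is each matrix $A[\bfn]$ obtained by repeating its $i$th row and column $n_i$ times. The value of a symmetric function on the eigenvalues of $A$ is a weighted sum of immanants of the $A[\bfn]$, with positive weights. Hence a positive answer to the question would imply $m_\la(A)\ge0$ for $\ell(\la)\le r$. Our first main result, Theorem~\ref{thm:mon}, proves this inequality. Our second, Theorem~\ref{thm:schur}, proves it for Schur functions. This does not follow by expanding $s_\la$ in the monomial basis, because the expansion contains partitions with more than $r$ parts. Both inequalities fail for every $\la$ with more than $r$ parts, see Theorem~\ref{thm:iff}.

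The two proofs are inductions on $r$. When the first row of $A$ is rescaled, the derivative of a symmetric function of the eigenvalues is the $(1,1)$ entry of a polynomial in $A$. We compute this entry after removing the Perron root from the spectrum. The other eigenvalues belong to an $(r-1)$-nonnegative matrix, and the resulting recursion has no negative terms and lowers the number of parts by one. For Schur functions, it comes from a three-term Pl\"ucker relation. The construction that removes the Perron root is the classical duality for monotone Markov chains \cite{Si,KK}. Singling out an extreme index is also a feature of the proof for hooks in \cite{DWG}, which uses Schur complements.

Our third main result, Theorem~\ref{thm:asym}, concerns individual immanants. Fix a matrix $A$ of size greater than $r$ with positive minors of order at most $r$. We show that the monomial and irreducible immanants of $A[\bfn]$ are positive once $n$ is large, uniformly in all $\la$ with at most $r$ parts, provided that $\bfn/n$ stays away from the boundary of the permutohedron of $\la/n$. The proof is a saddle point estimate, in the manner of Nagaev's local limit theorem for Markov chains \cite{Na}. The sign of the leading term comes from the first two results.

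Section~\ref{sec:prelim} collects the facts we need about immanants and total positivity. Section~\ref{sec:perron} describes the removal of the Perron root. Monomial functions are treated in Section~\ref{sec:mon}, and Schur functions and optimality in Section~\ref{sec:schur}. Section~\ref{sec:asym} proves the asymptotic theorem.

\section{Immanants and total positivity}\label{sec:prelim}
We follow \cite{Mac} for symmetric functions and \cite{Pi} for total positivity.

\subsubsection*{Notation}
Throughout, $r\ge1$, and $A$ is a real matrix of size $d\times d$. A matrix is \emph{$r$-nonnegative} (resp.\ \emph{$r$-positive}) if its minors of order at most $r$ are nonnegative (resp.\ positive). It is totally nonnegative (resp.\ totally positive) if this holds for all $r$.

We regard a symmetric function $f=f[Y]$ as a polynomial in the power sums $p_j$. For a single variable $z$, we obtain $f[Y\pm z]$ by the substitution $p_j\mapsto p_j\pm z^j$. The value of $f$ on the eigenvalues of $A$ is denoted by $f(A)$, and $f[A-z]\in\bbR[z]$ is given by $p_j\mapsto\tr A^j-z^j$. We have
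\begin{equation}\label{eq:branch}
m_\la[Y+z]=m_\la[Y]+\sum_{a\in\la}z^a\,m_{\la\setminus a}[Y]\,,
\end{equation}
where $a$ runs over the distinct positive parts of $\la$, and $\la\setminus a$ is obtained by deleting one copy of $a$.

\subsubsection*{Immanants}
If $f$ is homogeneous of degree $n$, write $f=\frac1{n!}\sum_{\sigma\in S_n}\chi_f(\sigma)\,p_\sigma$, where $\chi_f$ is a class function and $p_\sigma$ is the power sum indexed by the cycle type of $\sigma$. For an $n\times n$ matrix $B$, put
\[
\Imm_f(B):=\sum_{\sigma\in S_n}\chi_f(\sigma)\,b_{1\sigma(1)}\cdots b_{n\sigma(n)}\,.
\]
Let $\bfn=(n_1,\ldots,n_d)$ be a sequence of nonnegative integers with sum $|\bfn|=n$. Denote by $A[\bfn]$ the $n\times n$ matrix obtained from $A$ by replacing each entry $a_{ij}$ with a constant $n_i\times n_j$ block. Each minor of $A[\bfn]$ is either zero or a minor of $A$ of the same order. The next formula goes back to Littlewood \cite{Li}.

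\begin{lem}\label{lem:gen}
For $X=\diag(x_1,\ldots,x_d)$, we have
\[
f(XA)=\sum_{|\bfn|=n}\Imm_f(A[\bfn])\,\frac{x_1^{n_1}\cdots x_d^{n_d}}{n_1!\cdots n_d!}\,.
\]
\end{lem}
\begin{proof}
We have $p_\sigma(XA)=\sum_{i_1,\ldots,i_n}\prod_{l}x_{i_l}a_{i_l i_{\sigma(l)}}$. Multiply by $\chi_f(\sigma)/n!$ and sum over $\sigma$. Since $\chi_f$ is a class function, the contribution of $(i_1,\ldots,i_n)$ does not change when this sequence is sorted.
\end{proof}

\subsubsection*{Classical facts}
Besides the Cauchy--Binet formula and the Perron--Frobenius theorem, we use the following results; see \cite[Chapters 2 and 5]{Pi}.

\begin{thm}\label{thm:classical}
{\rm (1) (Fekete)} Let $M$ be a matrix with $r\ge2$ columns. Assume that its minors of order $r-1$ in the last $r-1$ columns are positive, and that its minors of order $r$ in consecutive rows are positive. Then all its minors of order $r$ are positive.

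{\rm (2) (Whitney)} Every totally nonnegative matrix is a limit of totally positive matrices.

{\rm (3) (Gantmacher--Krein)} If $A$ is $r$-positive and $d\ge r$, then its eigenvalues can be numbered so that $y_1>\cdots>y_r>0$ and $y_r>|y_j|$ for $j>r$. For $j\le r$, the product $y_1\cdots y_j$ is the Perron root of $\wedge^jA$.
\end{thm}

By (1) and induction on the order, a matrix is $r$-positive as soon as its minors of order at most $r$ in consecutive rows are positive.

\begin{lem}\label{lem:dense}
Every $r$-nonnegative square matrix $A$ is a limit of $r$-positive matrices.
\end{lem}
\begin{proof}
If $A$ has rank less than $r$, then it is totally nonnegative, and Whitney's theorem applies. Otherwise, $A$ has a positive minor of each order at most $r$. By the Cauchy--Binet formula, $GAG$ is then $r$-positive for every totally positive $G$. Let $G$ tend to the identity.
\end{proof}

\section{Removing the Perron root}\label{sec:perron}
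This section provides the two operations used in the inductions.

\subsubsection*{Marked values}
Let $e_1$ be the first coordinate column vector, and let $e_1^*$ be its transpose. For a row vector $\xi$, a polynomial $g\in\bbR[z]$, a symmetric function $f$ and an integer $a\ge0$, put
\[
\langle g\rangle_{\xi,A}:=\xi\,g(A)\,e_1\,,\qquad
\Phi_a(f;\xi,A):=\big\langle z^af[A-z]\big\rangle_{\xi,A}\,.
\]

\begin{dfn}
A row vector $\xi$ is \emph{$r$-admissible} for $A$ if, for each $s\le r$, the matrix with rows $\xi,\xi A,\ldots,\xi A^{s-1}$ has nonnegative minors of order $s$.
\end{dfn}

The basic example appears in Karlin's work on Markov chains started at an extreme state \cite{Ka}.

\begin{lem}\label{lem:adm}
If $A$ is $r$-nonnegative, then $e_1^*$ is $r$-admissible for $A$.
\end{lem}
\begin{proof}
Let $\omega_s=e_1^*\wedge e_1^*A\wedge\cdots\wedge e_1^*A^{s-1}$. Then $\omega_s=e_1^*\wedge(\omega_{s-1}\cdot\wedge^{s-1}A)$. Both operations on the right preserve nonnegativity of the coordinates.
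\end{proof}

\subsubsection*{Rescaling the first row}
Let $A_t:=\diag(t,1,\ldots,1)\,A$, and let $A'$ be obtained from $A$ by deleting the first row and column. Then $f(A_0)=f(A')$. Define a derivation $D_z$ by
\[
(D_zf)[Y]:=\frac{\partial}{\partial w}f[Y-z+w]\Big|_{w=z}\,,\qquad\text{so that}\qquad D_zp_j=jz^{j-1}\,.
\]

\begin{lem}\label{lem:der}
For every symmetric function $f$, we have
\[
t\frac{d}{dt}f(A_t)=\big\langle z\,(D_zf)(A_t)\big\rangle_{e_1^*,A_t}\,.
\]
\end{lem}
\begin{proof}
Both sides are linear in $f$ and satisfy the Leibniz rule. For $f=p_j$, both equal $j\,(A_t^j)_{11}$.
\end{proof}

\subsubsection*{The dual matrix}
Let $A$ have positive entries, with Perron root $\rho$ and positive right eigenvector $u$. Put $U=\diag(u)$. Then $P=\rho^{-1}U^{-1}AU$ is stochastic, that is, its row sums are equal to $1$. Replacing $(\xi,A)$ by $(\xi U,P)$ preserves $r$-positivity and $r$-admissibility. For homogeneous $f$, it multiplies $\Phi_a(f;\xi,A)$ by a positive number. So it suffices to determine the signs of marked values for stochastic matrices.

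\begin{prop}\label{prop:dual}
Let $d\ge r\ge2$, let $P$ be a stochastic $r$-positive matrix of size $d$, and let $\xi$ be $r$-admissible for $P$. There exist an $(r-1)$-positive matrix $Q$ of size $d-1$ and an $(r-1)$-admissible vector $\eta$ for $Q$ with the following properties.
\begin{enumerate}
\item The eigenvalues of $P$ are those of $Q$, together with $1$.
\item For every $g\in\bbR[z]$, we have $\langle(1-z)g\rangle_{\xi,P}=\langle g\rangle_{\eta,Q}$.
\end{enumerate}
\end{prop}
\begin{proof}
For a row vector $\pi\in\bbR^d$, let $T\pi\in\bbR^{d-1}$ be its vector of tail sums, $(T\pi)_j=\pi_{j+1}+\cdots+\pi_d$. Let $Q$ be the matrix with rows $T(P_{i+1}-P_i)$, where $P_i$ is the $i$th row of $P$, and put $\eta=T(\xi P-\xi)$.

The hyperplane of row vectors with sum zero is stable under $P$, and $P$ acts by $1$ on the quotient. The map $T$ sends the basis $e_{i+1}^*-e_i^*$ of this hyperplane to the standard basis of $\bbR^{d-1}$. Hence, for $\pi$ with sum zero,
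\begin{equation}\label{eq:intertwine}
T(\pi P)=(T\pi)\,Q\,,\qquad (T\pi)_1=-\pi_1\,.
\end{equation}
The first identity gives (1), and also $\eta\,g(Q)=T\big(\xi(P-1)g(P)\big)$. The second then gives (2).

Let $L$ be the lower triangular matrix with all entries on and below the diagonal equal to $1$. It is totally nonnegative and invertible, and $\pi L=(1,T\pi)$ if $\pi$ has sum $1$. Let $M$ be a matrix with rows $\pi^{0},\ldots,\pi^{s}$, each with sum $1$. Subtracting consecutive rows of $ML$ shows that each minor of order $s$ of the matrix with rows
\[
T(\pi^1-\pi^0),\ \ldots,\ T(\pi^s-\pi^{s-1})
\]
is a minor of order $s+1$ of $ML$ that uses the first column. By the Cauchy--Binet formula, it is a combination of the minors of order $s+1$ of $M$, with nonnegative coefficients that are not all zero.

Take for $M$ any $s+1\le r$ consecutive rows of $P$. We find that the minors of $Q$ of order at most $r-1$ in consecutive rows are positive, so $Q$ is $(r-1)$-positive. Finally, $\xi$ has nonnegative entries, so unless it is zero we can scale it to have sum $1$. Take $\pi^i=\xi P^i$. By \eqref{eq:intertwine}, we have $T(\pi^{i+1}-\pi^i)=\eta Q^i$, so $\eta$ is $(r-1)$-admissible.
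\end{proof}

Iterating the proposition gives the following.

\begin{cor}\label{cor:tail}
Let $A$ be $r$-positive of size $d\ge r$, with eigenvalues numbered as in Theorem~{\rm\ref{thm:classical}~(3)}. For $s<r$, the numbers $y_{s+1},\ldots,y_d$ are the eigenvalues of an $(r-s)$-positive matrix.
\end{cor}

\section{Monomial symmetric functions}\label{sec:mon}
We now prove the first main result. The induction requires a statement about marked values as well.

\begin{thm}\label{thm:mon}
Let $A$ be an $r$-positive matrix of size $d\ge r$.

{\rm (1)} If $\xi$ is $r$-admissible for $A$, $a\ge0$ and $\ell(\be)\le r-1$, then $\Phi_a(m_\be;\xi,A)\ge0$.

{\rm (2)} If $\ell(\la)\le r$, then $m_\la(A)>0$.
\end{thm}
\begin{proof}
We use induction on $r$.

(1) For $r=1$, the partition $\be$ is empty, and the claim is $\xi A^ae_1\ge0$. Let $r\ge2$. We may assume that $A=P$ is stochastic. Take $Q$ and $\eta$ from Proposition~\ref{prop:dual}. Apply \eqref{eq:branch} to the alphabet $Q-z$, once adding the letter $1$ and once adding the letter $z$. The difference of the two identities is
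\[
m_\be[P-z]=m_\be(Q)+\sum_{b\in\be}(1-z^b)\,m_{\be\setminus b}[Q-z]\,.
\]
Multiply by $z^a$ and apply $\langle\,\cdot\,\rangle_{\xi,P}$. By Proposition~\ref{prop:dual}~(2), we obtain
\[
\Phi_a(m_\be;\xi,P)=m_\be(Q)\;\xi P^ae_1+\sum_{b\in\be}\,\sum_{j=0}^{b-1}\Phi_{a+j}(m_{\be\setminus b};\eta,Q)\,.
\]
Here $Q$ is $(r-1)$-positive, $\ell(\be)\le r-1$, and $\ell(\be\setminus b)\le r-2$. So every term is nonnegative by the induction hypothesis.

(2) By \eqref{eq:branch}, we have $z\,D_zm_\la=\sum_{a\in\la}a\,z^am_{\la\setminus a}[Y-z]$. For $t>0$, the matrix $A_t$ is $r$-positive. Hence Lemmas~\ref{lem:adm} and~\ref{lem:der}, together with (1), give
\[
t\frac{d}{dt}m_\la(A_t)=\sum_{a\in\la}a\,\Phi_a(m_{\la\setminus a};e_1^*,A_t)\ge0\,.
\]
Thus $m_\la(A)\ge m_\la(A')$. This reduces the claim to the case $d=r$, in which $A$ has $r$ positive eigenvalues.
\end{proof}

\begin{exa}
Write $p_j=\tr A^j$, and let $a,b,c\ge1$. By the theorem and Lemma~\ref{lem:dense}, every $2$-nonnegative matrix satisfies $p_ap_b\ge p_{a+b}$, and every $3$-nonnegative matrix satisfies
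\[
p_ap_bp_c+2p_{a+b+c}\ \ge\ p_{a+b}\,p_c+p_{a+c}\,p_b+p_{b+c}\,p_a\,.
\]
\end{exa}

\section{Schur functions and optimality}\label{sec:schur}
The branching rule for Schur functions does not always lower the number of rows, so it cannot play the role of \eqref{eq:branch}. We use a bilinear identity for rectangles instead, and pass to other shapes by Fekete's theorem.

\subsubsection*{A bilinear identity}
Write $s_{k^j}$ for the Schur function of the rectangle with $j$ rows of length $k$. It equals $1$ if $j=0$ or $k=0$. The following is an instance of the Hirota relations for Toeplitz determinants.

\begin{lem}\label{lem:hirota}
For $j,k\ge1$ and single variables $z,w$, we have
\begin{equation}\label{eq:hirota}
\begin{split}
s_{k^j}[Y-z]\,s_{k^{j-1}}[Y-w]&-s_{k^j}[Y-w]\,s_{k^{j-1}}[Y-z]\\
&=(w-z)\,s_{(k-1)^j}[Y]\;s_{(k+1)^{j-1}}[Y-z-w]\,.
\end{split}
\end{equation}
Moreover, with $\nu(i):=((k-1)^{j-1},k-1-i)$,
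\begin{equation}\label{eq:hirota2}
s_{k^{j-1}}\,D_zs_{k^j}-s_{k^j}\,D_zs_{k^{j-1}}
=\sum_{i=0}^{k-1}s_{\nu(i)}[Y]\;z^i\,s_{(k+1)^{j-1}}[Y-z]\,.
\end{equation}
\end{lem}
\begin{proof}
Consider the row vectors of length $j+1$
\[
\bfh_a=(h_a,\ldots,h_{a+j})\,,\quad\bfz=(1,z,\ldots,z^j)\,,\quad\bfw=(1,w,\ldots,w^j)\,,\quad\bfe=(0,\ldots,0,1)\,.
\]
Let $[\mathbf u,\mathbf v]$ be the determinant with rows $\mathbf u,\bfh_{k-1},\ldots,\bfh_{k-j+1},\mathbf v$, and put $\bfh=\bfh_{k-j}$. We have $h_a[Y-z]=h_a-zh_{a-1}$. So subtracting from each column $z$ times the previous one turns $\bfz$ into $(1,0,\ldots,0)$, and replaces $Y$ by $Y-z$ in all columns but the first. The Jacobi--Trudi formula then gives
\begin{align*}
[\bfz,\bfh]&=s_{k^j}[Y-z]\,,&[\bfh,\bfe]&=(-1)^{j-1}s_{(k-1)^j}[Y]\,,\\
[\bfz,\bfe]&=s_{k^{j-1}}[Y-z]\,,&[\bfz,\bfw]&=(-1)^{j-1}(w-z)\,s_{(k+1)^{j-1}}[Y-z-w]\,.
\end{align*}
Thus \eqref{eq:hirota} is the Pl\"ucker relation
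\[
[\bfz,\bfh][\bfw,\bfe]-[\bfw,\bfh][\bfz,\bfe]=[\bfz,\bfw][\bfh,\bfe]\,.
\]
To obtain \eqref{eq:hirota2}, replace $Y$ by $Y+w$ in \eqref{eq:hirota}, differentiate with respect to $w$ at $w=z$, and use the branching rule $s_{(k-1)^j}[Y+z]=\sum_iz^is_{\nu(i)}[Y]$.
\end{proof}

\subsubsection*{Positivity}
Here is the second main result.

\begin{thm}\label{thm:schur}
Let $A$ be an $r$-positive matrix of size $d\ge r$.

{\rm (1)} If $\xi$ is $r$-admissible for $A$, $a\ge0$ and $k\ge1$, then $\Phi_a(s_{k^{r-1}};\xi,A)\ge0$.

{\rm (2)} If $\ell(\la)\le r$, then $s_\la(A)>0$.
\end{thm}
\begin{proof}
We use induction on $r$.

(1) For $r=1$, the claim is again $\xi A^ae_1\ge0$. Let $r\ge2$, assume that $A=P$ is stochastic, and take $Q$ and $\eta$ from Proposition~\ref{prop:dual}. In \eqref{eq:hirota}, put $j=r-1$, $Y=P$ and $w=1$. Multiplying by $z^a$ and applying $\langle\,\cdot\,\rangle_{\xi,P}$, we get
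\begin{align*}
s_{k^{r-2}}(Q)\,\Phi_a(s_{k^{r-1}};\xi,P)={}&s_{k^{r-1}}(Q)\,\Phi_a(s_{k^{r-2}};\xi,P)\\
&+s_{(k-1)^{r-1}}(P)\,\Phi_a(s_{(k+1)^{r-2}};\eta,Q)\,.
\end{align*}
The induction hypothesis applies to both $(\xi,P)$ and $(\eta,Q)$. It shows that the right-hand side is nonnegative and that $s_{k^{r-2}}(Q)>0$.

(2) We prove by induction on $k$ that the claim holds for all $d\ge r$ and all $\la$ with $\la_1\le k$. The case $k=0$ is trivial, so let $k\ge1$.

First consider the rectangle $k^r$. If $d=r$, then $s_{k^r}(A)=(\det A)^k>0$. Let $d>r$. By the induction on $r$, applied to $A_t$ and to $A'$, we have $s_{k^{r-1}}(A_t)>0$ for $0\le t\le1$. For $t>0$, Lemma~\ref{lem:der} and \eqref{eq:hirota2} with $j=r$ give
\[
t\frac{d}{dt}\,\frac{s_{k^r}(A_t)}{s_{k^{r-1}}(A_t)}
=\frac1{s_{k^{r-1}}(A_t)^2}\sum_{i=0}^{k-1}s_{\nu(i)}(A_t)\;\Phi_{i+1}(s_{(k+1)^{r-1}};e_1^*,A_t)\,.
\]
The partitions $\nu(i)$ have at most $r$ parts, all smaller than $k$. So the right-hand side is nonnegative by the induction on $k$, part (1) and Lemma~\ref{lem:adm}. At $t=0$, the ratio equals $s_{k^r}(A')/s_{k^{r-1}}(A')$, which is positive by induction on $d$. Hence $s_{k^r}(A)>0$.

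For $r=1$ there are no other shapes. For $r\ge2$, consider the matrix with rows
\[
\big(h_a(A),\ldots,h_{a+r-1}(A)\big)\,,\qquad a=k,\,k-1,\,\ldots,\,1-r\,.
\]
Its minors of order $r$ are the numbers $s_\la(A)$ with $\la\subseteq k^r$. Those in consecutive rows are the $s_{i^r}(A)$ with $0\le i\le k$, and these are positive. The minor in the rows $a_1>\cdots>a_{r-1}$ and the last $r-1$ columns is $s_\mu(A)$, where $\mu_i=a_i+i\ge0$. It is positive by the induction on $r$. Fekete's theorem now shows that $s_\la(A)>0$ for all $\la\subseteq k^r$.
\end{proof}

\begin{exa}
The matrix
\[
\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix}
\]
is $2$-nonnegative, with eigenvalues $1+\sqrt2$, $1$ and $1-\sqrt2$. Its values $h_k$ are $1,3,8,20,49,\ldots$. The inequalities $s_{(k,k)}\ge0$ say that this sequence is log-concave. On the other hand, $s_{(1,1,1)}=m_{(1,1,1)}=-1$.
\end{exa}

\subsubsection*{The bound on the number of parts}
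From now on, $f_\la$ stands for either $m_\la$ or $s_\la$, with the same choice for all partitions.

\begin{thm}\label{thm:iff}
We have $f_\la(A)\ge0$ for all $r$-nonnegative square matrices $A$ if and only if $\ell(\la)\le r$.
\end{thm}
\begin{proof}
Let $\ell(\la)\le r$. If $d\ge r$, apply Lemma~\ref{lem:dense} and Theorems~\ref{thm:mon} and~\ref{thm:schur}. If $d<r$, then $A$ is totally nonnegative, so its eigenvalues are nonnegative.

For the converse, write $\ell(\la)=s+2$ and $\la=(\al,a,b)$, where $\al$ has $s\ge0$ parts. It suffices to find an $(s+1)$-positive matrix on which $f_\la$ is negative. Let $C_N$ be the permutation matrix of an $N$-cycle. In the monomial case, put $H=C_{a+b}$. Then $p_a(H)=p_b(H)=0$ and $p_{a+b}(H)>0$. In the Schur case, put $H=(1)\oplus C_{a+1}$. Then $h_j(H)=1$ for $0\le j\le a$, and $h_{a+1}(H)=2$. In both cases, $f_{(a,b)}(H)<0$.

Let $G$ be a totally positive matrix, and put $A^{\ep}=G\,(I_s\oplus\ep H)\,G$. By the Cauchy--Binet formula, its minors of order at most $s$ have positive limits as $\ep\to0$. Each minor of order $s+1$ has the form $\ep\sum_{i,j}c_{ij}H_{ij}+O(\ep^2)$, where the $c_{ij}$ are products of two minors of $G$. So $A^\ep$ is $(s+1)$-positive for small $\ep>0$.

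The matrix $A^\ep$ is conjugate to $(I_s\oplus\ep H)\,G^2$. Let $M$ be the upper left $s\times s$ block of $G^2$, and let $S$ be its Schur complement. As $\ep\to0$, exactly $s$ eigenvalues of $A^\ep$ tend to those of $M$. Substituting $\ep z$ for the variable in the characteristic polynomial shows that the others, divided by $\ep$, tend to those of $HS$. Therefore
\[
f_\la(A^\ep)=\ep^{a+b}\big(f_\al(M)\,f_{(a,b)}(HS)+o(1)\big)\,.
\]
If $G$ is close to the identity, then $f_\al(M)>0$ and $f_{(a,b)}(HS)<0$.
\end{proof}

By Lemma~\ref{lem:gen}, this translates into the following statement about immanants.

\begin{cor}
Let $\la$ be a partition of $n$.

{\rm (1)} Assume that $\ell(\la)\le r$ and that $A$ is $r$-nonnegative. Let $\bfn$ record $n$ independent samples from any probability distribution on $\{1,\ldots,d\}$. Then the expected value of $\Imm_{f_\la}(A[\bfn])$ is nonnegative.

{\rm (2)} If $\ell(\la)>r$, then $\Imm_{f_\la}$ is negative on some $r$-nonnegative $n\times n$ matrix.
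\end{cor}

\section{Immanants of matrices with repeated rows and columns}\label{sec:asym}
In this section, we pass from the sum in Lemma~\ref{lem:gen} to its individual terms. Partitions are padded with zeros when necessary.

\begin{thm}\label{thm:asym}
Let $A$ be an $r$-positive matrix of size $d>r$, and let $\ep>0$. There exists $n_0$ with the following property. Let $n\ge n_0$, let $\la$ be a partition of $n$ with at most $r$ parts, and let $\bfn$ satisfy $|\bfn|=n$ and
\begin{equation}\label{eq:interior}
\sum_{i\in I}n_i\le\la_1+\cdots+\la_{|I|}-\ep n\qquad\text{for all }\ \emptyset\ne I\subsetneq\{1,\ldots,d\}\,.
\end{equation}
Then $\Imm_{m_\la}(A[\bfn])>0$ and $\Imm_{s_\la}(A[\bfn])>0$.
\end{thm}

\begin{rema}
If \eqref{eq:interior} fails even for $\ep=0$, then both immanants vanish. Indeed, only weights of the $GL_d$-module with highest weight $\mu$ occur as exponents in $s_\mu(XA)$, and $m_\la$ is a combination of the $s_\mu$ with $\mu$ dominated by $\la$.
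\end{rema}

The proof relies on two lemmas.

\subsubsection*{The leading factor}
Let $\calD\subset\bbC^d$ be the open set on which $|y_i|>|y_j|$ whenever $i\le r$ and $j>i$. For $\ell(\la)\le r$, put $y^\la=y_1^{\la_1}\cdots y_r^{\la_r}$ and
\[
R_\la(y):=f_\la(y)/y^\la\,.
\]
We will also use the following estimate. If $\la$ is a partition of $n$ and $|y_1|\ge\cdots\ge|y_d|$, then
\begin{equation}\label{eq:crude}
|f_\la(y)|\le(n+1)^{d^2}\,|y^\la|\,.
\end{equation}
It holds because a semistandard tableau is determined by the number of entries $j$ in each row $i$, and these entries satisfy $j\ge i$.

\begin{lem}\label{lem:lead}
{\rm (1)} The functions $R_\la$ with $\ell(\la)\le r$ are locally uniformly bounded on $\calD$, and hence equicontinuous.

{\rm (2)} Let $y\in\calD$ be the spectrum of an $r$-positive matrix. Every sequence of partitions $\la$ with $\ell(\la)\le r$ and $|\la|\to\infty$ has a subsequence along which $R_\la(y)$ tends to a positive limit.
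\end{lem}
\begin{proof}
(1) The same description of tableaux gives
\[
|R_\la(y)|\le\frac{s_\la(|y_1|,\ldots,|y_d|)}{|y^\la|}\le\prod_{i\le r,\ j>i}\big(1-|y_j/y_i|\big)^{-1}\,.
\]
The $R_\la$ are holomorphic, so equicontinuity follows from Cauchy's estimates.

(2) After passing to a subsequence, there is an index $1\le s\le r$ such that $\la_s\to\infty$ and $\be=(\la_{s+1},\ldots,\la_r)$ is constant. Put $\al=(\la_1,\ldots,\la_s)$. Once $\la_s>\la_{s+1}$, for $u\in\calD$ with distinct nonzero coordinates we have
\[
f_\la(u)=\sum_{|I|=s}f_\al(u_I)\,f_\be(u_{I^c})\,K_I(u)\,.
\]
Here $K_I=1$ in the monomial case. In the Schur case, $K_I=\prod_{i\in I,\,j\notin I}(1-u_j/u_i)^{-1}$, by the Laplace expansion of the bialternant formula.

Let $T_\la(u)$ be the term with $I=\{1,\ldots,s\}$, divided by $u^\la$. For any other $I$, estimate \eqref{eq:crude} gives
\[
|f_\al(u_I)|\le(|\la|+1)^{d^2}\,|u^\al|\,\kappa^{\la_s}\,,\qquad\kappa=\max_{j>s}|u_j/u_s|<1\,.
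\]
In fact the polynomial factor can be replaced by a constant depending on $u$: this is clear for $m_\al$, and for $s_\al$ it follows from the bialternant formula, since the coordinates are distinct. Thus $R_\la-T_\la\to0$ on a dense subset of $\calD$. As in (1), the $T_\la$ are holomorphic and locally uniformly bounded on $\calD$. So $R_\la-T_\la\to0$ everywhere on $\calD$.

Now evaluate at $y$. The numbers $y_1,\ldots,y_r$ are positive, so $f_\al(y_1,\ldots,y_s)\ge y^\al$. The factor $K_{\{1,\ldots,s\}}(y)$ is positive, because nonreal eigenvalues come in conjugate pairs. Finally,
\[
f_\be(y_{s+1},\ldots,y_d)>0\,.
\]
This is trivial if $s=r$. Otherwise it follows from Corollary~\ref{cor:tail} and Theorems~\ref{thm:mon} and~\ref{thm:schur}, as $\ell(\be)\le r-s$. Hence $T_\la(y)$ is bounded below by a positive constant. It remains to choose a convergent subsequence.
\end{proof}

\subsubsection*{Complex scalings}
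Let $E=\{x\in\bbR^d\mid x_d=0\}$. For $w\in\bbC^d$, write $e^wA$ for $\diag(e^{w_1},\ldots,e^{w_d})\,A$. For $x\in E$ and $j\le r$, let $\psi_j(x)$ be the logarithm of the Perron root of $\wedge^j(e^xA)$. The next lemma is a quantitative form of a classical lemma of Wielandt.

\begin{lem}\label{lem:wielandt}
Let $A$ be $r$-positive of size $d>r$, and let $x$ range over a compact subset of $E$. There exists $c>0$ such that, for $1\le j\le r$ and $\theta\in E\cap[-\pi,\pi]^d$, the spectral radius of $\wedge^j(e^{x+\rmi\theta}A)$ is at most $\exp(\psi_j(x)-c|\theta|^2)$.
\end{lem}
\begin{proof}
After division by $e^{\psi_j(x)}$ and a diagonal conjugation, $\wedge^j(e^xA)$ becomes a stochastic matrix $B$ whose entries are bounded below by a positive constant. The matrix in question becomes $\Theta B$, where $\Theta$ is diagonal with entries $e^{\rmi\theta_J}$, and $\theta_J=\sum_{l\in J}\theta_l$. The modulus of the $(I,K)$ entry of $(\Theta B)^2$ is $|\sum_Jc_Je^{\rmi\theta_J}|$, where $c_J=B_{IJ}B_{JK}$. We have
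\[
\Big(\sum_Jc_J\Big)^2-\Big|\sum_Jc_Je^{\rmi\theta_J}\Big|^2
=\frac12\sum_{J,J'}c_Jc_{J'}\big|e^{\rmi\theta_J}-e^{\rmi\theta_{J'}}\big|^2\,.
\]
Since $1\le j<d$ and $\theta_d=0$, every $\theta_l$ is of the form $\theta_J-\theta_{J'}$. So the right-hand side is at least a positive constant times $|\theta|^2$. As $B^2$ is stochastic, the absolute row sums of $(\Theta B)^2$ are at most $1-2c|\theta|^2$ for some $c>0$.
\end{proof}

\subsubsection*{Proof of Theorem {\rm\ref{thm:asym}}}
Suppose that there is a sequence of pairs $(\la,\bfn)$ satisfying the hypotheses, with $n\to\infty$ and $\Imm_{f_\la}(A[\bfn])\le0$. Put
\[
\Psi_\la(x):=\sum_{j=1}^r(\la_j-\la_{j+1})\,\psi_j(x)\,.
\]
Then $e^{\Psi_\la(x)}=y^\la$, where $y$ is the spectrum of $e^xA$.

We first choose the saddle point. The Perron root of a positive matrix is at least each diagonal entry. So $\psi_j(x)\ge x_{(1)}+\cdots+x_{(j)}-C$, where $x_{(1)}\ge\cdots\ge x_{(d)}$ are the sorted coordinates and $C\ge0$ depends only on $A$. Summation by parts and \eqref{eq:interior} give
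\[
\Psi_\la(x)-\bfn\cdot x\ \ge\ \ep n\,(x_{(1)}-x_{(d)})-Cn\,.
\]
At $x=0$, the left-hand side is $O(n)$. Hence it attains its minimum on $E$ at a point $x^{(n)}$ in a fixed compact set. Passing to a subsequence, we may assume that $x^{(n)}\to x^\infty$ and that $\la/n$ converges. Let $y^\infty\in\calD$ be the spectrum of $e^{x^\infty}A$. By Lemma~\ref{lem:lead}~(2), we may also assume that $R_\la(y^\infty)\to R>0$.

By Lemma~\ref{lem:gen}, homogeneity and Cauchy's formula, $\Imm_{f_\la}(A[\bfn])$ is a positive multiple of
\[
\int_{E\cap[-\pi,\pi]^d}g_n(\theta)\,d\theta\,,\qquad
g_n(\theta):=f_\la\big(e^{x^{(n)}+\rmi\theta}A\big)\,e^{-\Psi_\la(x^{(n)})-\rmi\,\bfn\cdot\theta}\,.
\]
Let $y$ be the spectrum of $e^{x^{(n)}+\rmi\theta}A$, ordered by decreasing modulus. Then $|y_1\cdots y_j|$ is the spectral radius of the $j$th exterior power. Since $\la_1\ge n/r$, Lemma~\ref{lem:wielandt} gives
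\begin{equation}\label{eq:gauss}
|y^\la|\,e^{-\Psi_\la(x^{(n)})}\le e^{-cn|\theta|^2/r}\,.
\end{equation}
Fix a small $\delta>0$. By \eqref{eq:crude} and \eqref{eq:gauss}, the integral over $|\theta|\ge\delta$ is exponentially small in $n$. For $|\theta|<\delta$ and large $n$, the spectrum $y$ lies in a fixed compact subset of $\calD$. So Lemma~\ref{lem:lead}~(1) gives $|g_n(\theta)|\le C'e^{-cn|\theta|^2/r}$ there, for a constant $C'$.

The first $r$ eigenvalues of $e^{x^\infty}A$ are simple. Hence the $\psi_j$ extend holomorphically to a neighborhood of $x^\infty$, and $y^\la=e^{\Psi_\la}$ on it. The differential of $\Psi_\la(x)-\bfn\cdot x$ along $E$ vanishes at $x^{(n)}$. So, for fixed $\theta\in E$, Taylor's formula and the equicontinuity of the $R_\la$ give
\[
g_n(\theta/\sqrt n)\longrightarrow R\,e^{-q(\theta)/2}\,,
\]
where the real quadratic form $q$ is the Hessian of $\lim\Psi_\la/n$ at $x^\infty$. It is positive definite by \eqref{eq:gauss}. By dominated convergence,
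\[
n^{(d-1)/2}\int g_n(\theta)\,d\theta\longrightarrow R\int_Ee^{-q(\theta)/2}\,d\theta>0\,.
\]
This contradicts the choice of the sequence.\qed

\medskip
When all multiplicities are equal, condition \eqref{eq:interior} is automatic. This gives a positive answer to Stembridge's question for the following matrices, which are not totally nonnegative unless $A$ is.

\begin{cor}
Let $A$ be an $r$-positive matrix of size $d>r$. For all sufficiently large $N$, every monomial immanant and every irreducible immanant of $A[(N,\ldots,N)]$ indexed by a partition with at most $r$ parts is positive.
\end{cor}
\begin{proof}
Let $n=dN$. If $\ell(\la)\le r$, then $\la_1+\cdots+\la_j\ge n\min(1,j/r)$. For $1\le j<d$, this exceeds $jN$ by at least $n/d^2$. So \eqref{eq:interior} holds with $\ep=d^{-2}$.
\end{proof}

\end{document}
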